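\documentclass[aps,prd,notitlepage,secnumarabic]{revtex4-1}

\usepackage{bm,amsmath,amssymb}
\usepackage[ruled]{algorithm2e}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\h}{\bm{h}}
\newcommand{\hz}{\bm{h}^{(0)}}

\begin{document}

\title{Optimally Influencing Ising Ferromagnets at Every Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How should a limited supply of external field be divided among the nodes of an Ising network to make its magnetization as large as possible? For this \textit{Ising influence maximization (IIM)} problem, Lynn and Lee gave a gradient ascent algorithm for ferromagnets in nonnegative fields. Its exact iterations take exponential time, and its guarantee rests on a concavity property that they did not prove. In this paper, we give a fully polynomial randomized approximation scheme for these systems, valid on every network and at every temperature $T$. Its output is within a factor $1\pm\epsilon$ of optimal both for the magnetization gained and for the expected number of spins left negative, even when that number is exponentially small. The running time depends on $1/T$ only through its logarithm. We also show that the optimal field is unique, and we determine how it divides an arbitrary budget among loosely-connected groups of nodes at low temperatures. When the budget must be spent in doses smaller than $T/2$, we improve on the greedy ratio $1-1/e$. Finally, we prove that allowing a single negative field or a single negative coupling rules out any such scheme unless $\mathsf{NP}=\mathsf{RP}$.
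\end{abstract}
\maketitle

\section{Introduction}

Influence maximization asks where limited resources should be spent in a social network to shift collective opinion the most. The classical version concerns one-way contagions \cite{KKT}. When individuals revise their opinions repeatedly, it is natural instead to treat opinions as Ising spins in equilibrium and marketing as an external field. This leads to the \textit{Ising influence maximization (IIM)} problem \cite{LLMF,LL}.

Lynn and Lee \cite{LL} showed that the optimal field favors high-degree nodes at high temperatures and, under a nondegeneracy assumption, ``loosely-connected'' nodes at low temperatures. They also stated that gradient ascent solves IIM for ferromagnets in nonnegative fields, up to an additive error. This statement has three limitations. First, its proof infers concavity from a Hessian with nonpositive entries, which is not sufficient; the same authors later restated the result conditionally on a 1983 conjecture of Sylvester \cite{LLTAP,Sylvester}. Second, each exact iteration sums over $2^n$ configurations. Third, an additive error says little at low temperatures. There, every reasonable field makes almost all spins positive, and fields differ in the exponentially small expected number of spins that they fail to convert.

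In this paper, we remove all three limitations. Write $M(\hz+\h)$ for the magnetization of $n$ spins under an initial field $\hz$ and an added field $\h$, and write $M^*$ for its maximum under a budget $H$. Our main result (Theorem 5) is an algorithm that, for any ferromagnet with $\hz\ge0$, finds with high probability a feasible $\h$ satisfying
\begin{equation}
\label{main}
M^*-M(\hz+\h)\le\epsilon\,\min\left\{M^*-M(\hz),\; n-M^*\right\}
\end{equation}
in time polynomial in $n$, $1/\epsilon$, and $\ln(2+H/T)$. Neither sign assumption can be relaxed in even one entry (Theorem 7).

Section \ref{Model} defines the problem, and Section \ref{Unique} shows that its solution is unique. Section \ref{LowT} describes that solution at low temperatures for arbitrary budgets. Section \ref{Algorithms} presents the algorithm and applies it to discrete budgets. Section \ref{Hard} treats negative fields and couplings, and Section \ref{Conclusion} concludes. The longer calculations are in the appendices.

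\subsection{Related work}

The best unconditional approximation ratio that we know of in the literature on general ferromagnets is $1-1/e$. It follows from submodularity when nodes are chosen discretely \cite{LLTAP,BKM}, and general methods give the same ratio for continuous budgets \cite{Bian}. Chen and Mossel \cite{CM} studied the pinning of a constant number of spins on bounded-degree graphs with couplings of either sign. They obtained an additive approximation scheme at high temperatures and hardness at low temperatures. We place no restriction on degree, budget, or temperature, and our hardness result applies even when all couplings are ferromagnetic.

The concavity that we need is contained in an inequality of Ding, Song, and Sun \cite{DSS}, which was recently extended to continuous spins \cite{ABBD,Ho}. Ho \cite{Ho} records the midpoint form used below. We have not seen it connected to Sylvester's conjecture or to IIM, but the implication is immediate and we claim no credit for the inequality. Combined with the algorithm of Jerrum and Sinclair \cite{JS}, it yields additive approximations to IIM by standard convex optimization. Reaching Eq. (\ref{main}) by that route alone would take time exponential in $1/T$.

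To avoid this cost we borrow Karger's approach to network reliability \cite{Karger}, which samples when failures are common and enumerates small cuts when they are rare. Cut counting has also been used recently to sample Ising models \cite{FGZ}. Those works treat a fixed network, whereas in IIM the relevant cuts change with the field being optimized. Our main technical step is to construct one convex function that approximates the objective throughout a region containing the optimum and has only polynomially many nonzero terms at each point. The uncrossing argument in Section \ref{LowT} comes from edge-connectivity augmentation \cite{Frank}, and the reduction in Section \ref{Hard} adapts an incidence-graph construction of a kind used for threshold models \cite{Bazgan}.

\section{Ising influence maximization}
\label{Model}

In this section, we recall the model and the problem of Ref. \cite{LL}, and we introduce the two quantities by which we measure performance.

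\subsection{Ising model of opinion dynamics}

Let $N=\{1,\hdots,n\}$, with $n\ge2$, be a set of nodes carrying spins $\sigma_i\in\{\pm1\}$. Given a symmetric matrix $J$ with zero diagonal, a total field $\bm{x}\in\mathbb{R}^n$, and a temperature $T=1/\beta>0$, the spins are distributed as
\begin{equation}
P(\bm{\sigma})=\frac1Z\exp\Big[\beta\Big(\frac12\sum_{ij}J_{ij}\sigma_i\sigma_j+\sum_ix_i\sigma_i\Big)\Big].
\end{equation}
We write $m_i(\bm{x})=\langle\sigma_i\rangle$ and $M(\bm{x})=\sum_im_i(\bm{x})$. The susceptibility is $\chi_{ij}=\partial m_i/\partial x_j=\beta\,\mathrm{Cov}(\sigma_i,\sigma_j)$.

For a ferromagnet ($J\ge0$), the Fortuin-Kasteleyn-Ginibre inequality \cite{FKG} gives $\chi_{ij}\ge0$ in every field. Since $\chi_{ii}>0$, the magnetization is strictly increasing in each $x_i$. Since $m_i(\bm{0})=0$, we also have $m_i(\bm{x})\ge0$ for $\bm{x}\ge0$. \\

\noindent\textbf{Notation.} Inequalities between vectors or matrices hold entry by entry. For $S\subseteq N$, we let $\bm{1}_S$ be the indicator vector of $S$ and put $h(S)=\sum_{i\in S}h_i$. We write $(x)_+=\max\{x,0\}$ and $\nu=n+1$.

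\subsection{Problem formulation}

For a budget $H>0$, the feasible fields are $\mathcal{F}_H=\{\h:|\h|_1\le H\}$. \\

\noindent\textbf{Problem 1} (\textit{Ising influence maximization} \cite{LL})\textbf{.} Given $J$, $\hz$, $T$, and $H$, find $\h^*\in\argmax_{\h\in\mathcal{F}_H}M(\hz+\h)$. \\

We define the \textit{gain} and the \textit{deficit} of a field by
\begin{equation}
G(\h)=M(\hz+\h)-M(\hz),\qquad D(\h)=n-M(\hz+\h),
\end{equation}
and we set $G^*=G(\h^*)$ and $D^*=D(\h^*)$. The deficit is twice the expected number of negative spins. Eq. (\ref{main}) says that $G(\h)\ge(1-\epsilon)G^*$ and $D(\h)\le(1+\epsilon)D^*$ hold together. Except where stated otherwise, we assume $J\ge0$ and $\hz\ge0$.

\section{All $T$: the optimal external field is unique}
\label{Unique}

In this section, we close the gap in the concavity argument of Ref. \cite{LL} and show that the concavity is strict.

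Theorem 1.1 of Ding, Song, and Sun \cite{DSS} states that, for $J\ge0$, $\bm{x}\ge0$, and arbitrary $\bm{g}\in\mathbb{R}^n$,
\begin{equation}
m_i(\bm{g}+\bm{x})-m_i(\bm{g}-\bm{x})\le m_i(\bm{x})-m_i(-\bm{x}).
\end{equation}
Since $m_i$ is odd, this is equivalent to \cite{Ho}
\begin{equation}
m_i(\bm{x}+\bm{g})+m_i(\bm{x}-\bm{g})\le2m_i(\bm{x}).
\end{equation}
A continuous midpoint-concave function is concave, so each $m_i$ is concave on the nonnegative orthant. This is Sylvester's conjecture, as stated in Conjecture 2 of Ref. \cite{LLTAP}.

Suppose now that $M$ is not strictly concave there. Then it is affine on a segment $\{\bm{x}+t\bm{v}:0\le t\le1\}$ with $\bm{v}\neq\bm{0}$. The $m_i$ are concave and sum to $M$, so each is affine on the segment. The function $t\mapsto m_i(\bm{x}+t\bm{v})$ is real-analytic on $\mathbb{R}$, so it is affine on all of $\mathbb{R}$. Being bounded, it is constant. Hence
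\begin{equation}
0=\frac{d}{dt}\sum_iv_im_i(\bm{x}+t\bm{v})=\beta\,\mathrm{Var}(\bm{v}^T\bm{\sigma}),
\end{equation}
which is impossible because every configuration has positive probability.

By strict monotonicity, every optimal field lies in the simplex $\{\h\ge0:h(N)=H\}$. A strictly concave function has exactly one maximizer on this simplex, and the first-order condition characterizes it. By compactness, a unique maximizer depends continuously on $T$. We collect these facts in Theorem 2. \\

\noindent\textbf{Theorem 2.} For $J\ge0$, the magnetization is strictly concave on the nonnegative orthant. If also $\hz\ge0$, then the optimal field $\h^*$ is unique and continuous in $T>0$. It is the only field $\h\ge0$ with $h(N)=H$ that is supported on the nodes maximizing $\sum_j\chi_{ij}(\hz+\h)$. \\

In particular, the shift from high-degree to loosely-connected nodes never occurs by a jump in these systems.

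\section{Low-$T$: loosely-connected groups are optimal}
\label{LowT}

In this section, we describe $\h^*$ at low temperatures. Theorem 3 of Ref. \cite{LL} assumes that all feasible fields share the same unique ground and first-excited states. This fails for large budgets, and it fails for every budget when $\hz=\bm{0}$. For those cases Ref. \cite{LL} gives only an implicit description. For ferromagnets, we obtain an explicit one, with an error bound valid at every temperature.

\subsection{The deficit is governed by a minimum cut}

Starting from the all-up state, flipping the spins in $S$ costs energy $2c_{\h}(S)$, where
\begin{equation}
c_{\h}(S)=c_{\bm{0}}(S)+h(S),\qquad c_{\bm{0}}(S)=\sum_{i\in S,\,j\notin S}J_{ij}+h^{(0)}(S).
\end{equation}
We define the weights $w_{\h}(S)=e^{-2\beta c_{\h}(S)}$, together with
\begin{equation}
\Delta(\h)=\min_{S\neq\emptyset}c_{\h}(S),\qquad \mu(\h)=e^{-2\beta\Delta(\h)},\qquad W(\h)=\sum_{S\neq\emptyset}w_{\h}(S).
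\end{equation}
The deficit is then exactly
\begin{equation}
\label{Dexact}
D(\h)=\frac{2\sum_S|S|\,w_{\h}(S)}{1+W(\h)}.
\end{equation}

Let $\h\ge0$, and add a ghost node joined to each node $i$ by an edge of weight $h^{(0)}_i+h_i$. The nonempty sets $S\subseteq N$ correspond to the cuts of this $\nu$-node graph, with values $c_{\h}(S)$. We use the cut-counting theorem \cite{KS,Karger}: a graph on $\nu$ nodes with nonnegative weights and minimum cut $\Delta>0$ has at most $\nu^{2k}$ cuts of value at most $k\Delta$, for each integer $k\ge1$.

Suppose that $\nu^2\mu\le1/2$, so that $\Delta>0$. Grouping the sets according to $k\Delta\le c_{\h}(S)<(k+1)\Delta$, we find for each integer $\ell\ge1$ that
\begin{equation}
\label{tail}
\sum_{S:\,c_{\h}(S)\ge\ell\Delta}w_{\h}(S)\le\sum_{k\ge\ell}\nu^{2k+2}\mu^k\le2\nu^{2\ell+2}\mu^\ell .
\end{equation}
Taking $\ell=1$ gives $W\le2\nu^4\mu$, and hence $D\le2nW\le4\nu^5\mu$. If instead $\nu^2\mu>1/2$, the same bound on $D$ follows from $D\le2n$. In the other direction, $D\ge2W/(1+W)\ge2\mu/(1+\mu)\ge\mu$, because $\mu\le1$. We have shown the following. \\

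\noindent\textbf{Lemma 3.} For $J\ge0$, $\hz\ge0$, $\h\ge0$, and any $T>0$, we have $\mu(\h)\le D(\h)\le4\nu^5\mu(\h)$.

\subsection{A low-$T$ analytic solution for arbitrary budgets}

Lemma 3 leads us to compute $\Delta^*=\max_{\h\in\mathcal{F}_H}\Delta(\h)$. Let $\mathcal{P}$ range over nonempty families of disjoint nonempty subsets of $N$. We claim that
\begin{equation}
\label{minmax}
\Delta^*=\min_{\mathcal{P}}\frac{1}{|\mathcal{P}|}\Big(H+\sum_{S\in\mathcal{P}}c_{\bm{0}}(S)\Big).
\end{equation}
Summing $\Delta(\h)\le c_{\h}(S)$ over $S\in\mathcal{P}$ shows that the left side is at most the right.

For the converse, take a maximizer $\h^\circ$ of $\Delta$. Since $\Delta$ is nondecreasing, we may assume that $\h^\circ\ge0$ and $h^\circ(N)=H$. Call a nonempty set \textit{tight} if $c_{\h^\circ}(S)=\Delta^*$. Every node with $h^\circ_i>0$ belongs to a tight set, since otherwise we could increase $\Delta$ by removing a little field from $i$ and spreading it evenly over $N$. Moreover, $J\ge0$ implies the submodular inequality
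\begin{equation}
c_{\h}(S\cup S')+c_{\h}(S\cap S')\le c_{\h}(S)+c_{\h}(S'),
\end{equation}
so two intersecting tight sets have a tight union. The maximal tight sets are therefore disjoint, and together they carry the whole budget. This family attains equality in Eq. (\ref{minmax}).

We now return to finite temperature. By Lemma 3,
\begin{equation}
\label{chain}
e^{-2\beta\Delta^*}\le\mu(\h^*)\le D^*\le D(\h^\circ)\le4\nu^5e^{-2\beta\Delta^*}.
\end{equation}
Thus $\Delta(\h^*)\ge\Delta^*-\xi$, where $\xi=\frac T2\ln(4\nu^5)$. Let $\mathcal{P}$ be any minimizer in Eq. (\ref{minmax}), and let $N_0$ be the set of nodes that it does not cover. Each of the numbers $c_{\h^*}(S)-\Delta^*$, for $S\in\mathcal{P}$, is at least $-\xi$. Together with $h^*(N_0)\ge0$, they sum to zero. The absolute values of all these numbers therefore sum to at most $2|\mathcal{P}|\xi$, which gives Theorem 4. \\

\noindent\textbf{Theorem 4.} Let $J\ge0$, $\hz\ge0$, and $H>0$, and let $\mathcal{P}$ attain the minimum in Eq. (\ref{minmax}). At every $T>0$, the optimal deficit obeys Eq. (\ref{chain}), and the optimal field satisfies
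\begin{equation}
\label{groups}
h^*(N_0)+\sum_{S\in\mathcal{P}}\Big|h^*(S)-\big(\Delta^*-c_{\bm{0}}(S)\big)\Big|\le|\mathcal{P}|\,T\ln(4\nu^5).
\end{equation}

As $T\to0$, the entire budget is thus spent raising a family of weakly bound groups to a common excitation energy. The theorem does not specify how the field is divided within a group. If the groups are single nodes, then $h_i^*\to(\Delta^*-d_i-h_i^{(0)})_+$, where $d_i=\sum_jJ_{ij}$ is the degree.

In general, however, degree is misleading. Consider cliques of 4 and 100 nodes joined by one bond, with unit couplings, $\hz=\bm{0}$, and $2\le H\le4$. We have $c_{\bm{0}}=0$ for $N$, $c_{\bm{0}}=1$ for each clique, and $c_{\bm{0}}\ge3$ for every other nonempty set. The two cliques therefore form a minimizing family, with $\Delta^*=1+H/2$, and in the limit half of the budget goes to nodes of degree at least 99. The uniform field has $\Delta\le1+H/26$. Its additive error vanishes as $T\to0$, yet its deficit exceeds $D^*$ by a factor exponential in $1/T$. \\

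\noindent\textit{Remark.} The proof of Eq. (\ref{minmax}) does not use $\hz\ge0$. For initial fields of any sign, Eq. (\ref{Dexact}) gives $\min\{\mu,1\}\le D\le n2^{n+1}\mu$. If $\frac T2\ln(n2^{n+1})<\Delta^*$, then $D^*<1$, and the same argument proves Eq. (\ref{groups}) for every optimal field, with $n2^{n+1}$ in place of $4\nu^5$.

\section{A polynomial-time algorithm}
\label{Algorithms}

In this section, we combine concavity with the cut estimates to solve IIM at all temperatures. We then round the solution to handle discrete budgets.

\subsection{Continuous budgets}

We allow any compact convex set $\mathcal{K}$ of fields with
\begin{equation}
\label{K}
[0,H/n]^n\subseteq\mathcal{K}\subseteq\{\h\ge0:h(N)\le H\},
\end{equation}
provided that separation and linear optimization over $\mathcal{K}$ take polynomial time. The quantities $\h^*$, $G^*$, $D^*$, and $\Delta^*$ now refer to $\mathcal{K}$. By monotonicity, the largest such set gives Problem 1, and the sets $\{\h\ge0:|\h|_p\le Hn^{1/p-1}\}$ give the $\ell_p$ budgets of Ref. \cite{LLTAP} for $p\ge1$. As in Ref. \cite{JS}, we count arithmetic operations and elementary functions of real numbers at unit cost. \\

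\noindent\textbf{Theorem 5.} Let $J\ge0$, $\hz\ge0$, $T>0$, $H>0$, and $\epsilon,\gamma\in(0,1)$. With probability at least $1-\gamma$, Algorithm 1 returns $\h\in\mathcal{K}$ such that
\begin{equation}
G(\h)\ge(1-\epsilon)G^*\qquad\text{and}\qquad D(\h)\le(1+\epsilon)D^*.
\end{equation}
Its running time is polynomial in $n$, $1/\epsilon$, $\ln(1/\gamma)$, and $\ln(2+H/T)$. \\

\begin{algorithm}[t]
\KwIn{$J\ge0$, $\hz\ge0$, and $\mathcal{K}$, in units where $T=1$; parameters $\epsilon$ and $\gamma$}
\KwOut{A field $\h\in\mathcal{K}$}
Find $\h^\circ\in\mathcal{K}$ with $\Delta(\h^\circ)\ge\Delta^*-1$\;
$\omega=\mu(\h^\circ)$; $\ \omega_0=\epsilon/(2^{14}\nu^{20})$\;
\eIf{$\omega\ge\omega_0$ (warm case)}{
$\h=\bm{0}$; choose $\eta$ and $t_{\max}$ as in Appendix A\;
\For{$t=0,\hdots,t_{\max}-1$}{
Compute an estimate $\bm{g}$ of $\nabla M(\hz+\h)$, accurate to $\eta$ in each entry\;
Choose $\bm{v}\in\mathcal{K}$ maximizing $\bm{g}^T\bm{v}$, and set $\h\leftarrow\h+\frac{2}{t+2}(\bm{v}-\h)$\;
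}}{
$\bar\mu=4\nu^5\omega$; $\ \mathcal{R}=\{\h\in\mathcal{K}:\mu(\h)\le\bar\mu\}$\;
Minimize the function $F$ of Eq. (\ref{F}) over $\mathcal{R}$, with tolerance $\theta=\epsilon/(2^{10}\nu^{11})$\;
}
\caption{Influence maximization at arbitrary temperature}
\end{algorithm}

To prove Theorem 5, we divide all couplings and fields by $T$, so that $T=1$. We first reduce the two guarantees to one. Let $\bm{u}=(H/n)\bm{1}_N\in\mathcal{K}$. Evaluating $\chi_{ij}$ and $m_i$ at $\hz+\bm{u}$, and using concavity, $\chi_{ij}\ge0$, and $0\le m_i\le1$, we have
\begin{equation}
G^*\ge G(\bm{u})\ge\frac Hn\sum_{ij}\chi_{ij}\ge\frac Hn\sum_i(1-m_i^2)\ge\frac HnD(\bm{u})\ge\frac HnD^*.
\end{equation}
Since $G^*-G(\h)=D(\h)-D^*$, it suffices to achieve
\begin{equation}
\label{target}
D(\h)-D^*\le\frac\epsilon nD^*\min\{1,H\}.
\end{equation}

We use the ellipsoid method in the following form \cite{BTN}. Suppose that a compact convex set lies in a known ball of radius $r_2$ and contains some ball of radius $r_1$. Given a separation oracle for the set, and values and subgradients of a continuous convex function $f$ on it, the method finds a feasible point whose value is within $\theta(\max f-\min f)$ of the minimum. It takes $O(n^2\ln(2+r_2/(\theta r_1)))$ steps, each consisting of oracle calls and $O(n^2)$ operations. We call $\theta$ the tolerance.

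The function $-\Delta$ is convex and varies by at most $H$ on $\mathcal{K}$. One minimum cut computation gives its value and a subgradient. The first line of Algorithm 1 therefore takes polynomial time, with $r_1=H/(2n)$, $r_2=H$, and $\theta=1/(1+H)$. By Lemma 3, the resulting number $\omega$ locates the optimal deficit up to a polynomial factor:
\begin{equation}
\label{scale}
\omega/8\le e^{-2\Delta^*}\le\mu(\h^*)\le D^*\le D(\h^\circ)\le4\nu^5\omega .
\end{equation}

In the \textit{warm case}, $\omega\ge\omega_0$, the optimal deficit is at least inverse-polynomial. The budget is also polynomially bounded, since
\begin{equation}
\label{Hbar}
H\le n\Delta(\bm{u})\le n\Delta^*\le\bar H:=n\left(1+\tfrac12\ln(1/\omega_0)\right).
\end{equation}
In Appendix A, we show that these two facts allow gradient steps with estimated susceptibilities to reach Eq. (\ref{target}) in polynomial time.

In the \textit{cold case}, $\omega<\omega_0$, negative spins may be too rare to sample. By Eq. (\ref{scale}), the optimum lies in the region $\mathcal{R}$ of Algorithm 1, which is convex because $\Delta$ is concave. On $\mathcal{R}$ we replace the deficit by
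\begin{equation}
\label{F}
F(\h)=2\sum_{S\neq\emptyset}|S|\,\big(w_{\h}(S)-\bar\mu^2\big)_+ .
\end{equation}
Subtracting the threshold keeps every term convex in $\h$, which simply discarding the small terms would not do. A term is nonzero at $\h\in\mathcal{R}$ only if $w_{\h}(S)>\mu(\h)^2$, that is, only if $c_{\h}(S)<2\Delta(\h)$. At most $\nu^4$ terms are therefore nonzero at any one point. The cuts of a weighted graph can be listed in order of value with polynomial delay \cite{VY}, so we can compute $F$ and a subgradient exactly in polynomial time. In Appendix B, we show that minimizing $F$ achieves Eq. (\ref{target}) within the stated running time. The two cases together prove Theorem 5. \\

\noindent\textit{Remark.} The cold case is deterministic. We have not optimized the exponents, which are large, so Theorem 5 is a statement about complexity and not about practical speed.

\subsection{Discrete budgets}

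Suppose instead that we must choose a set $B$ of at most $k$ nodes, where $1\le k\le n$, and give each a fixed dose of field $\delta>0$. The Griffiths-Hurst-Sherman inequality \cite{GHS} states that $\partial^2m_i/\partial x_j\partial x_l\le0$ for $J\ge0$ and $\bm{x}\ge0$. It makes $B\mapsto G(\delta\bm{1}_B)$ submodular, so greedy selection achieves the ratio $1-1/e$ \cite{LLTAP,BKM}. Rounding the continuous solution does better for small doses. \\

\noindent\textbf{Corollary 6.} For $J\ge0$, $\hz\ge0$, and $\epsilon\in(0,1)$, a randomized polynomial-time algorithm returns a set $B$ with $|B|\le k$ and
\begin{equation}
\mathbb{E}\,G(\delta\bm{1}_B)\ge(1-\epsilon)\,\rho\max_{|B'|\le k}G(\delta\bm{1}_{B'}),\qquad\rho=\frac{1-e^{-2\delta/T}}{2\delta/T}.
\end{equation}

The ratio $\rho$ does not depend on the couplings. It exceeds $1-1/e$ whenever $\delta<T/2$, and it tends to 1 as $\delta/T\to0$.

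To prove Corollary 6, set $T=1$ and apply Theorem 5 to $\mathcal{K}=\{\h\in[0,\delta]^n:h(N)\le k\delta\}$, with accuracy and failure probability both $\epsilon/2$. Write the output as $\delta\bm{y}$. Randomized pipage rounding \cite{CCPV} turns $\bm{y}$ into a set $B$ with $|B|\le k$, without evaluating the objective. For every monotone submodular function, the expected value at $B$ is at least that at a set $\tilde B$ containing each node $i$ independently with probability $y_i$.

It remains to compare $\tilde B$ with a deterministic field. In any field $\bm{x}$, adding $s\ge0$ at node $i$ multiplies the relative weight of the event $\sigma_i=-1$ by $1-z$, where $z=z(s)=1-e^{-2s}$. The magnetization therefore increases by
\begin{equation}
\phi(s)=\frac{z}{1-zP(\sigma_i=-1)}\cdot\frac12\sum_j\chi_{ij},
\end{equation}
with $P$ and $\chi$ evaluated at $\bm{x}$. As a function of $z$, this is increasing, convex, and zero at $z=0$. Since $z(\rho\delta y_i)\le2\rho\delta y_i=y_iz(\delta)$, we get $\phi(\rho\delta y_i)\le y_i\phi(\delta)$. We apply this to one node at a time, conditioning on the other doses, and then use concavity:
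\begin{equation}
\mathbb{E}\,G(\delta\bm{1}_{\tilde B})\ge G(\rho\delta\bm{y})\ge\rho\,G(\delta\bm{y}).
\end{equation}
The set $\mathcal{K}$ contains every discrete solution, and $G\ge0$ on $\mathcal{K}$. Averaging over the output of Algorithm 1 proves the corollary, because $(1-\epsilon/2)^2\ge1-\epsilon$.

\section{One negative entry: IIM is intractable}
\label{Hard}

In this section, we consider the negative fields and couplings that Ref. \cite{LL} introduced to model competition and disagreement. Theorem 5 does not extend to either. \\

\noindent\textbf{Theorem 7.} Consider IIM restricted to either (a) systems with $J\ge0$ and at most one negative entry in $\hz$, or (b) systems with $\hz\ge0$ and at most one negative bond. Unless $\mathsf{NP}=\mathsf{RP}$, no randomized algorithm finds, with probability at least $3/4$, a feasible $\h$ with $G(\h)\ge(1-\epsilon)G^*$ in time polynomial in the input size and $1/\epsilon$. Under the exponential time hypothesis, no deterministic polynomial-time algorithm guarantees $G(\h)\ge\lambda G^*$ for any constant $\lambda>0$. \\

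To prove Theorem 7, we reduce from the densest $k$-subgraph problem: given a graph with edge set $\mathcal{E}\neq\emptyset$, find $k\ge2$ vertices spanning the largest possible number $q^*$ of edges. In Appendix C, we construct systems of both types in which any field with $G(\h)\ge\lambda G^*$ can be converted, in polynomial time, into at most $k$ vertices spanning
\begin{equation}
\label{decode}
q>\lambda q^*-\tfrac12
\end{equation}
edges. For $\lambda=1-1/(2|\mathcal{E}|)$, this forces $q=q^*$, which decides whether the graph contains a $k$-clique. The first statement follows. For general $\lambda$, we may output a single edge when $q=0$, and Eq. (\ref{decode}) gives $\max\{q,1\}\ge\frac23\lambda q^*$. Under the exponential time hypothesis, densest $k$-subgraph has no polynomial-time constant-factor approximation \cite{Manurangsi}. This proves the second statement.

\section{Conclusion}
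\label{Conclusion}

In this paper, we have shown that IIM in ferromagnets with nonnegative fields has a unique solution, and that the optimal gain and deficit can both be attained to any relative accuracy in polynomial time, at every temperature. At low temperatures, the solution raises a family of loosely-connected groups to a common excitation energy. One negative field or one negative bond is enough to make the problem intractable.

Several questions remain. It would be useful to reduce the exponents in Theorem 5, perhaps with faster samplers such as that of Ref. \cite{FGZ}. We do not know whether the ratio in Corollary 6 is optimal. It would also be interesting to determine how the field is divided within each loosely-connected group as $T\to0$.

\section*{Appendix A: the warm case}

In this appendix, we prove Eq. (\ref{target}) for $\omega\ge\omega_0$, in units where $T=1$.

We begin with the gradient estimates. Jerrum and Sinclair \cite{JS} showed that the partition function of any zero-field ferromagnet can be estimated to relative error $\epsilon'$, with failure probability $\gamma'$, in time polynomial in the number of spins, $1/\epsilon'$, and $\ln(1/\gamma')$. The bound does not depend on the couplings.

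Give the ghost node of Section \ref{LowT} a spin $\sigma_0$. By spin-flip symmetry, $\langle\sigma_i\rangle$ and $\langle\sigma_i\sigma_j\rangle$ equal the expectations of $\sigma_0\sigma_i$ and $\sigma_i\sigma_j$ in the resulting zero-field ferromagnet. For distinct nodes $a,b$ of that system,
\begin{equation}
\langle\sigma_a\sigma_b\rangle=2e^{J_{ab}}Z_{a=b}/Z-1,
\end{equation}
where $Z_{a=b}$ is the partition function of the zero-field ferromagnet obtained by merging $a$ and $b$. Estimating these $O(n^2)$ partition functions to relative error a small constant times $\eta/n$ gives every $\partial M/\partial h_i=\sum_j\chi_{ij}$ to additive error $\eta$. We choose $\gamma'$ so that, by a union bound, all estimates in all iterations succeed with probability at least $1-\gamma$.

The rest is the standard analysis of the Frank-Wolfe method with inexact gradients \cite{Jaggi}. By the Cauchy-Schwarz inequality,
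\begin{equation}
\left|\frac{\partial^2m_l}{\partial h_i\partial h_j}\right|=\big|\langle(\sigma_i-m_i)(\sigma_j-m_j)(\sigma_l-m_l)\rangle\big|\le2,
\end{equation}
so the second derivatives of $M$ are at most $2n$ in absolute value. Since $|\bm{v}-\h|_1\le2H$, a step of size $\alpha$ increases $M$ by at least $\alpha\nabla M^T(\bm{v}-\h)-4nH^2\alpha^2$.

Let $r_t=D(\h)-D^*$ after $t$ steps. The choice of $\bm{v}$ and the concavity of $M$ give
\begin{equation}
\nabla M^T(\bm{v}-\h)\ge\nabla M^T(\h^*-\h)-2\eta H\ge r_t-2\eta H.
\end{equation}
Thus $s_t=r_t-2\eta H$ obeys $s_{t+1}\le(1-\alpha_t)s_t+4nH^2\alpha_t^2$, with $\alpha_t=2/(t+2)$. Since $\alpha_0=1$ and $(t+1)/(t+2)^2\le1/(t+3)$, induction yields
\begin{equation}
r_t\le2\eta H+\frac{16nH^2}{t+2}\qquad(t\ge1).
\end{equation}

Now set $\zeta=\epsilon\omega_0/(8n)$, $\eta=\zeta/(4\bar H)$, and $t_{\max}=\lceil32n\bar H^2/\zeta\rceil$. Both $1/\eta$ and $t_{\max}$ are polynomial in $n$ and $1/\epsilon$. By Eq. (\ref{Hbar}), we have $\bar H\ge\max\{1,H\}$, so
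\begin{equation}
r_{t_{\max}}\le\frac\zeta2\,\frac H{\bar H}+\frac\zeta2\left(\frac H{\bar H}\right)^2\le\zeta\min\{1,H\}.
\end{equation}
Eq. (\ref{scale}) gives $\zeta\le\epsilon D^*/n$, and Eq. (\ref{target}) follows.

\section*{Appendix B: the cold case}

In this appendix, we prove Eq. (\ref{target}) for $\omega<\omega_0$, again with $T=1$. Put $\tau=\bar\mu^2=16\nu^{10}\omega^2$.

We first bound the difference between $D$ and $F$. On $\mathcal{R}$ we have $\nu^2\mu\le\nu^2\bar\mu\le1/2$, so Eq. (\ref{tail}) applies. Using it with $\ell=1$ and $\ell=2$, and recalling that at most $\nu^4$ nonempty sets have $c_{\h}(S)<2\Delta(\h)$, we obtain
\begin{equation}
\label{coldbounds}
W\le2\nu^4\bar\mu,\qquad\sum_{S\neq\emptyset}\min\{w_{\h}(S),\tau\}\le\nu^4\tau+2\nu^6\tau\le3\nu^6\tau .
\end{equation}
Since $w=(w-\tau)_++\min\{w,\tau\}$, Eq. (\ref{Dexact}) gives the exact decomposition $D-F=X-Y$, where
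\begin{align}
X&=2\sum_S|S|\min\{w_{\h}(S),\tau\}\le6\nu^7\tau,\\
Y&=\frac{W}{1+W}\cdot2\sum_S|S|\,w_{\h}(S)\le2nW^2\le8\nu^9\tau .
\end{align}

To cover small budgets, we must also control how these errors vary. For $\h,\h'\in\mathcal{R}$, both $h(S)$ and $h'(S)$ lie in $[0,H]$. Between the two fields, each weight therefore changes by a factor of at most $e^{2H}$. The same holds for $X$, while $Y$ changes by a factor of at most $e^{4H}$. Two numbers in $(0,C]$ that are within a factor $e^s$ of each other differ by at most $C\min\{1,s\}$. Using $\nu\ge3$, we find
\begin{align}
\big|(D-F)(\h)-(D-F)(\h')\big|&\le36\nu^9\tau\min\{1,H\}\nonumber\\
&=576\nu^{19}\omega^2\min\{1,H\}\nonumber\\
&\le\frac{\epsilon}{2n}D^*\min\{1,H\},
\label{err1}
\end{align}
where the last step uses $\omega\le8D^*$ for one factor of $\omega$ and $\omega<\omega_0$ for the other.

Next, we bound the optimization error. The same reasoning, with Eq. (\ref{coldbounds}), shows that
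\begin{align}
|F(\h)-F(\h')|&\le2n\sum_{S\neq\emptyset}|w_{\h}(S)-w_{\h'}(S)|\nonumber\\
&\le2n\big(W(\h)+W(\h')\big)\min\{1,2H\}\nonumber\\
&\le64\nu^{10}\omega\min\{1,H\}\le2^9\nu^{10}D^*\min\{1,H\}.
\end{align}
Since $\h^*\in\mathcal{R}$, the ellipsoid method with tolerance $\theta=\epsilon/(2^{10}\nu^{11})$ returns $\h\in\mathcal{R}$ such that
\begin{equation}
\label{err2}
F(\h)-F(\h^*)\le\frac{\epsilon}{2n}D^*\min\{1,H\}.
\end{equation}
Adding Eq. (\ref{err2}) to Eq. (\ref{err1}) with $\h'=\h^*$ gives Eq. (\ref{target}).

Finally, we check the running time. A point of $\mathcal{K}\setminus\mathcal{R}$ violates the linear constraint $c_{\h}(S)\ge\frac12\ln(1/\bar\mu)$ at its minimum cut $S$, so $\mathcal{R}$ has a polynomial-time separation oracle. Let $s=\min\{1,1/H\}$. On the set $\h^\circ+s(\mathcal{K}-\h^\circ)\subseteq\mathcal{K}$, every cut value is within 1 of its value at $\h^\circ$, and hence $\mu\le e^2\omega\le\bar\mu$. By Eq. (\ref{K}), $\mathcal{R}$ therefore contains a ball of radius $sH/(2n)$ and lies in the ball of radius $H$ about the origin. The number of ellipsoid steps is $O(n^2\ln(n(2+H)/\epsilon))$, and each takes polynomial time.

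\section*{Appendix C: reduction from densest $k$-subgraph}

In this appendix, we prove Eq. (\ref{decode}). We first use a ferromagnet with several negative fields and then reduce to a single negative entry.

Given a graph $(V,\mathcal{E})$, create one spin for each vertex and $b=2(k+1)$ spins, called copies, for each edge. Thus $n=|V|+b|\mathcal{E}|$. Describe a configuration by its set $U$ of positive spins, and let $y_i=(1+\sigma_i)/2$. Take the initial energy to be
\begin{equation}
E_{\bm{0}}(U)=\sum_{u\in V}y_u+(k+1)\sum_a\sum_{u\in a}y_a(1-y_u),
\end{equation}
where $a$ runs over the copies and $u\in a$ over their two endpoints. Up to a constant, this is an Ising energy whose nonzero couplings are $J_{au}=(k+1)/4>0$. Up to another constant, adding a field $\h$ gives the energy $E_{\h}(U)=E_{\bm{0}}(U)-2h(U)$, which is submodular in $U$. Set
\begin{equation}
2H=k+\frac12,\qquad\kappa=\frac1{4n},\qquad T=\frac{\kappa}{2n+2}.
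\end{equation}
The configurations with energy at least $\kappa$ above the minimum have total probability at most $2^ne^{-\kappa/T}\le1/(4n)$. We use this three times, noting that $G(\h)/2=\langle|U|\rangle_{\h}-\langle|U|\rangle_{\bm{0}}$.

First, $E_{\bm{0}}(\emptyset)=0$, while $E_{\bm{0}}(U)\ge1$ for all other $U$. Hence $0\le\langle|U|\rangle_{\bm{0}}\le1/4$.

Second, let $U^*$ consist of an optimal set of $k$ vertices and all copies of the $q^*$ edges that it spans. Put $2h_i=1+\kappa$ on these vertices, $2h_i=\kappa$ on these copies, and $h_i=0$ elsewhere. This field is feasible, and
\begin{equation}
E_{\h}(U)=|(U\cap V)\setminus U^*|+(k+1)\sum_a\sum_{u\in a}y_a(1-y_u)-\kappa|U\cap U^*|.
\end{equation}
If $U$ omits a spin of $U^*$, its energy is at least $\kappa$ above that of $U^*$. If $U\supsetneq U^*$, the first two terms sum to at least 1. Hence $\langle|U|\rangle_{\h}\ge|U^*|-1/4$, and
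\begin{equation}
\label{lower}
G^*/2\ge bq^*+k-\tfrac12 .
\end{equation}

Third, let $\h$ be any feasible field. Compute a minimizer $\hat U$ of $E_{\h}(U)-\kappa|U|$. This is the ground state of a ferromagnet, so one minimum cut computation finds it \cite{PR}. Comparison with the empty set gives $E_{\bm{0}}(\hat U)\le2H+\kappa n<k+1$. Thus $\hat U$ contains at most $k$ vertices, and it contains both endpoints of each of its copies. If its vertices span $q$ edges, then $|\hat U|\le k+bq$. For any $U\not\subseteq\hat U$, submodularity and the choice of $\hat U$ give
\begin{equation}
E_{\h}(U)-E_{\h}(U\cap\hat U)\ge E_{\h}(U\cup\hat U)-E_{\h}(\hat U)\ge\kappa|U\setminus\hat U|\ge\kappa .
\end{equation}
So $U\subseteq\hat U$ with probability at least $1-1/(4n)$, and
\begin{equation}
\label{upper}
G(\h)/2\le bq+k+\tfrac14 .
\end{equation}

We now remove all but one negative entry. Let $L=1+H+|\hz|_1$, and add a spin $z$. For each $i$ with $h_i^{(0)}<0$, replace that field by a coupling $J_{iz}=|h_i^{(0)}|$. For type (a), give $z$ the initial field $-L$. For type (b), give $z$ no initial field, and add a spin $z'$ with initial field $2L$ and $J_{zz'}=-L$.

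Under any feasible field, the local field on $z'$ is at least 1. The local field on $z$ is at most $-1$ in type (a), and also in type (b) when $\sigma_{z'}=1$. The new spins therefore take the values $\sigma_z=-1$ and $\sigma_{z'}=1$ except with probability at most $2e^{-2/T}$. Conditioned on these values, we recover the original system, under the restriction of $\h$ to the original spins. The modification thus changes $G(\h)/2$ by at most $4(n+2)e^{-2/T}\le1/4$.

In either modified system, Eqs. (\ref{lower}) and (\ref{upper}) then give
\begin{equation}
G^*/2\ge bq^*,\qquad G(\h)/2\le bq+k+\tfrac12<b\left(q+\tfrac12\right).
\end{equation}
If $G(\h)\ge\lambda G^*$, Eq. (\ref{decode}) follows.

\end{document}
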